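\documentclass[conference]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\bz}{\boldsymbol{z}}
\newcommand{\bZ}{\boldsymbol{Z}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\title{A Short Proof of the Optimality of Whittle's Index Policy for Minimizing the Age of Information}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we revisit the scheduling of $M$ out of $N$ users, divided into $K$ classes, over unreliable channels. Maatouk, Kriouile, Assaad and Ephremides proved that Whittle's index policy minimizes the average truncated age of information as $N$ grows, first locally and then, under a recurrence assumption, from every initial state. Their proof rests on the characteristic polynomial of the linearized fluid model. We give a short, self-contained proof that needs neither spectral analysis nor dynamic programming. Near the optimal state, all classes but one evolve as fixed Markov chains and forget their past, and the scheduling budget then determines the last class. One further step treats the singular budgets, at which two classes are left over. The same step removes the recurrence assumption when $K=2$.
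\end{abstract}

\section{Introduction}
Monitoring and control applications need recent data, and the Age of Information (\textbf{AoI}) \cite{kaul} measures how old the data at a receiver are. A basic task is to keep the average age small when only $M$ of $N$ users may transmit in each slot and transmissions can fail. This is a Restless Multi-Armed Bandit (\textbf{RMAB}) problem, for which Kadota et al.\ \cite{kadota} proposed the index policy of Whittle \cite{whittle}.

For general RMABs, this policy is asymptotically optimal when its fluid model has a global attractor \cite{weber,verloop,gast}. That hypothesis can fail, and so can local stability \cite{hong}, so stability has to be proved for each model. Ouyang, Eryilmaz and Shroff \cite{ouyang} proved it locally for a downlink problem, and used a recurrence assumption to reach arbitrary initial states.

Maatouk et al.\ \cite{source} carried out this program for the AoI. They solve the single-user problem, linearize the fluid model, evaluate the characteristic polynomial by row operations and a recursion on determinants, and locate its roots. For the passage to the steady state they refer to \cite{ouyang}. Later, Kriouile, Assaad and Maatouk \cite{two} avoided the recurrence assumption for two classes with untruncated ages, under a condition on $M/N$, by a detailed study of the instantaneous thresholds. We know of no simpler proof of the $K$-class result.

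We prove the two optimality results of \cite{source} (Lemmas 2 and 3 there, Theorems \ref{local} and \ref{global} here) without using any lemma from these works. Our contributions are the following:
\begin{itemize}
\item First, we describe each class by the tails of its age distribution. These obey a one-line recursion. Summing it produces Whittle's index and solves the relaxed problem, with no Bellman equation or indexability argument.
\item Next, we replace the spectral analysis by the study of fluid trajectories that have been near the optimal state since time $-\infty$. In the setting of \cite{source}, a few lines show that they are constant. Local stability follows by compactness, and global optimality by cutting time into rounds.
\item Finally, we treat the singular case, in which the fluid model is not affine near the optimal state and the linearization of \cite{source} does not apply. This also gives global optimality for two classes, for every $M/N$, without the recurrence assumption.
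\end{itemize}

Several ingredients are borrowed. The fluid approximation is standard \cite{weber,gast}. Deducing stability from backward trajectories is the idea of the Zubov--Ura--Kimura theorem (see \cite{zuk}). The rounds are a variant of the excursion argument of \cite{ouyang}. Expressing the idle mass through past scheduled masses, as in Lemma \ref{cutlemma}(a), is done in \cite{two}. We also use Doeblin's contraction argument and the Enestr\"om--Kakeya device of differencing monotone coefficients.

Sections II and III present the model and the policy. Sections IV and V establish local and global optimality, Section VI deals with two classes, and Section VII concludes. All proofs are in the appendices.

\section{System Model}
\subsection{Network description}
There are $N$ users in $K$ classes, with $\gamma_kN>0$ users in class $k$. In each slot $t=0,1,\ldots$, at most $M=\alpha N$ users are scheduled, where $0<\alpha<1$. A transmission in class $k$ succeeds with probability $p_k$, independently of everything else. As in \cite{source}, the channels are unreliable: $0<p_k<1$. We put $q_k=1-p_k$ and $q=\min_kq_k$. Throughout, $N$ runs through integers for which $\alpha N$ and all $\gamma_kN$ are integers.

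\subsection{Adopted age metric}
Ages are truncated at an integer $L\geq2$ (the case $L=1$ is trivial). A user of age $i$ moves to age $1$ after a successful transmission, and to age $\min(i+1,L)$ otherwise.

\subsection{Problem formulation}
Let $S_n(t)$ be the age of user $n$. Among the causal policies that schedule at most $\alpha N$ users per slot, we wish to minimize the average age per user,
\begin{equation}
\limsup_{T\to\infty}\frac1{NT}\sum_{t=0}^{T-1}\sum_{n=1}^N\E[S_n(t)].
\label{cost}
\end{equation}

\section{Relaxation and Whittle's Index}
\subsection{Relaxed problem}
The Relaxed Problem (\textbf{RP}) only requires the long-run average of the expected number of scheduled users to be at most $\alpha N$. Its optimal value $C^{RP}$ is a lower bound for the original problem. Hence a policy whose cost tends to $C^{RP}$ is asymptotically optimal.

\subsection{Whittle's index expressions}
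The policy studied in \cite{source} schedules the $\alpha N$ users of largest index, where a user of class $k$ and age $i$ has index
\begin{equation}
W_i^k=\frac{p_k\,i(i-1)}2+i\big(1-q_k^{L-i}\big).
\label{index}
\end{equation}
Since $W_{i+1}^k-W_i^k=(1+ip_k)(1-q_k^{L-i-1})$, we have
\begin{equation}
0<W_1^k<\dots<W_{L-1}^k=W_L^k.
\label{mono}
\end{equation}
Number the classes in any way. List the pairs $(k,i)$ by decreasing index, resolving ties by class number and then by decreasing age. Let $r(k,i)\in\{1,\ldots,KL\}$ be the \emph{rank} of $(k,i)$ in this list. Within a class, older users come first.

\begin{definition}
For real $\sigma\in[0,KL]$, the \emph{cut} $\sigma$ is the rule that schedules a user in $(k,i)$ with probability
\[
\phi_i^k(\sigma)=\min\{1,(\sigma+1-r(k,i))^+\}.
\]
\end{definition}
A cut is thus a threshold rule in every class, with at most one randomized pair.

\section{Local optimality}
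\subsection{System state}
Let $Z_i^{k,N}(t)$ be the fraction of all users that have class $k$ and age $i$ at time $t$. The vector $\bZ^N(t)$ lies in the compact set
\[
\mathcal Z=\Big\{\bz\geq0:\ \sum\nolimits_iz_i^k=\gamma_k\text{ for all }k\Big\}.
\]
A state $\bz$ is determined by its \emph{tails} $y_i^k=\sum_{j\geq i}z_j^k$, where $y_1^k=\gamma_k$. Its average age is $v(\bz)=\sum_{k,i}iz_i^k=\sum_{k,i}y_i^k$.

Suppose that a mass $s_i^k\in[0,z_i^k]$ is scheduled in each pair, and let $a_k=\sum_is_i^k$. For $i<L$, a user has age at least $i+1$ exactly when it had age at least $i$ in the previous slot and delivered nothing. So, in the mean,
\begin{equation}
y_{i+1}^k(t+1)=y_i^k(t)-p_k\sum_{j\geq i}s_j^k(t),\quad 1\leq i<L.
\label{dyn}
\end{equation}
Moreover,
\begin{equation}
\sum_{j\geq i}s_j^k\leq\min(y_i^k,a_k),\quad 1\leq i<L,
\label{oldest}
\end{equation}
with equality if older users are served first. Equality therefore holds for cuts and, by (\ref{mono}), for the index policy.

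\subsection{Optimal solution of the Relaxed Problem}
We say that class $k$ \emph{follows} $\sigma$ if $s_i^k=\phi_i^k(\sigma)z_i^k$ for all $i$.

\begin{lemma}\label{cutlemma}
Fix a class $k$ and a cut $\sigma$, and write $\phi_i=\phi_i^k(\sigma)$. Put $c_0^k=1$ and $c_i^k=p_k(\phi_L-\phi_i)$ for $1\leq i\leq L$, and let $(c^k*f)(t)=\sum_{i=0}^Lc_i^kf(t-i)$. Consider a solution of (\ref{dyn}) in $\mathcal Z$, defined for all $t\leq0$.

(a) If no age $i$ with $\phi_i=0$ is ever scheduled in class $k$, then
\[
\sum\nolimits_i\phi_iz_i^k(t)-a_k(t)=\gamma_k\phi_L-(c^k*a_k)(t).
\]

(b) Under the cut $\sigma$, the age of a user converges to a unique stationary law. If class $k$ follows $\sigma$ at all $t\leq0$, then it is distributed according to this law at all $t\leq0$, and
\[
a_k(t)=A_k(\sigma):=\frac{\gamma_k\phi_L}{1+p_k\sum_{i<L}(\phi_L-\phi_i)}.
\]
\end{lemma}
\begin{IEEEproof}
See Appendix \ref{pcut}.
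\end{IEEEproof}

As $\sigma$ grows, $\phi_L,\phi_{L-1},\ldots,\phi_1$ rise from $0$ to $1$ in turn. So $A_k$ is continuous, increases strictly while $\sigma$ passes through a pair of class $k$, and is constant otherwise. The sum $\sum_kA_k$ thus increases strictly from $0$ to $1$, and equals $\alpha$ at a unique $\sigma^*\in(0,KL)$.

Let $\bz^*\in\mathcal Z$ be the stationary state of the cut $\sigma^*$, let $a_k^*=A_k(\sigma^*)$, and let $W^*$ be the index of the pair of rank $\lceil\sigma^*\rceil$. The tails of $\bz^*$ are determined by\footnote{In \cite{source}, one class mixes two thresholds instead of randomizing in each slot. The mixture has the same masses $a_k^*$ and gives equality in (\ref{oldest}). It therefore satisfies (\ref{star}) and is the same vector $\bz^*$.}
\begin{equation}
y_{i+1}^{*,k}=y_i^{*,k}-p_k\min(y_i^{*,k},a_k^*).
\label{star}
\end{equation}

\begin{proposition}[Optimal Policy of the RP]\label{rp}
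For every $N$ and every initial state, the cut $\sigma^*$ solves the RP, and $C^{RP}=v(\bz^*)$.
\end{proposition}
\begin{IEEEproof}
See Appendix \ref{prp}.
\end{IEEEproof}

\subsection{Fluid limit}
Spending the budget $\alpha$ in order of rank schedules the masses
\[
s_i^k(\bz)=\min\Big\{z_i^k,\Big(\alpha-\sum_{r(h,j)<r(k,i)}z_j^h\Big)^+\Big\}.
\]
Under this allocation, all classes follow a common cut, which depends on $\bz$. With $a_k(\bz)=\sum_is_i^k(\bz)$, the fluid model $\bz(t+1)=F(\bz(t))$ is
\begin{equation}
y_{i+1}^k(t+1)=y_i^k(t)-p_k\min\big(y_i^k(t),a_k(\bz(t))\big).
\label{fluid}
\end{equation}
The map $F:\mathcal Z\to\mathcal Z$ is continuous and fixes $\bz^*$.

In the $N$-user system, ties may be broken by any rule, possibly random, that depends on the current state, so that $\bZ^N$ is a Markov chain. We make one convention:
\begin{itemize}
\item[(T)] On some neighborhood of $\bz^*$, independent of $N$, the policy gives each class $k$ the total mass $a_k(\bz)$.
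\end{itemize}

\begin{remark}\label{setting}
Convention (T) costs no generality relative to \cite{source}. The analysis there (Section IV-C and Lemma 1) takes the critical index $W^*$ to belong to a single class $m$, and takes
\[
\sum_{W_i^k>W^*}z_i^k<\alpha\leq\sum_{W_i^k\geq W^*}z_i^k
\]
to hold near $\bz^*$. Every class $k\neq m$ then follows $\sigma^*$ near $\bz^*$ and class $m$ gets the remainder, so (T) holds for \emph{every} tie-breaking rule. For all other parameters, (T) holds if ties between classes are broken in an arbitrary fixed order.
\end{remark}

\subsection{Local optimality results}
The next statement takes the place of the spectral analysis.

\begin{theorem}\label{rigid}
Let $(\bz(t))_{t\leq0}$ be a trajectory of $F$. Suppose that all classes, with at most two exceptions, follow $\sigma^*$ throughout. Then $\bz(t)=\bz^*$ for all $t\leq0$.
\end{theorem}
\begin{IEEEproof}
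See Appendix \ref{prigid}.
\end{IEEEproof}

Let $\Omega_\epsilon=\{\bz\in\mathcal Z:\|\bz-\bz^*\|\leq\epsilon\}$, with the Euclidean norm.

\begin{lemma}\label{stable}
For every sufficiently small $\eta>0$ there is $\delta>0$ such that $F^t(\Omega_\delta)\subseteq\Omega_{\eta/2}$ for all $t\geq0$, and $F^t\to\bz^*$ uniformly on $\Omega_\delta$.
\end{lemma}
\begin{IEEEproof}
See Appendix \ref{pstable}.
\end{IEEEproof}

We fix such $\eta$ and $\delta$, with (T) valid on $\Omega_\eta$. Define
\[
R_T^N=\sup_{\bx\in\Omega_\delta}\frac1T\sum_{t=0}^{T-1}\E_{\bx}\big|v(\bZ^N(t))-C^{RP}\big|,
\]
where $\bx$ ranges over initial states of the $N$-user system.

\begin{theorem}[Local Optimality]\label{local}
Under the index policy,
\begin{equation}
\lim_{T\to\infty}\limsup_{N\to\infty}R_T^N=0.
\label{uniform}
\end{equation}
If the initial states $\bZ^N(0)\in\Omega_\delta$ equal, or converge to, a point $\bx$, then
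\[
\lim_{T\to\infty}\lim_{N\to\infty}\frac1T\sum_{t=0}^{T-1}\E[v(\bZ^N(t))]=C^{RP}.
\]
\end{theorem}
\begin{IEEEproof}
See Appendix \ref{plocal}.
\end{IEEEproof}

\begin{remark}
The spectral bound \cite[Theorem 3]{source} is not needed, but it follows. Its matrix $Q$ is the linear part of $F$ on a region where the budget runs out at a given pair. This matrix does not depend on $\alpha$, so we may choose $\alpha$ such that $\sigma^*$ randomizes at that pair. Then $F$ is affine near $\bz^*$, and Lemma \ref{stable} gives $Q^t(\bz-\bz^*)\to0$ for all $\bz\in\Omega_\delta$. These differences span the space on which $Q$ acts, so $\rho(Q)<1$ (compare \cite[Proposition 1]{hong}).
\end{remark}

\section{Global optimality}
To reach arbitrary initial states, we use the same hypothesis as \cite{source}. Let $\Gamma^N(\epsilon)$ be the first time $t\geq0$ with $\bZ^N(t)\in\Omega_\epsilon$.

\begin{assumption}[\cite{ouyang,source}]\label{rec}
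For each $\epsilon>0$ there is $M_\epsilon<\infty$ such that $\E_{\bx}[\Gamma^N(\epsilon)]\leq M_\epsilon$ for all large $N$ and all initial states $\bx$.
\end{assumption}

Let $C_{\bx}^{WI,N}$ be the per-user cost (\ref{cost}) of the index policy started at $\bx$. It is a true limit, because $\bZ^N$ is a finite Markov chain.

\begin{theorem}[Global Optimality]\label{global}
If Assumption \ref{rec} holds, even for the single value $\epsilon=\delta$, then
\[
\lim_{N\to\infty}\sup_{\bx}\big|C_{\bx}^{WI,N}-C^{RP}\big|=0.
\]
\end{theorem}
\begin{IEEEproof}
See Appendix \ref{pglobal}.
\end{IEEEproof}

\section{The case of two classes}
In \cite{source}, Assumption \ref{rec} is tested by simulating two classes. With two classes, the hypothesis of Theorem \ref{rigid} is always met, and the assumption can be dropped.

\begin{corollary}\label{twoclass}
Let $K\leq2$, and let ties between classes, if there are any, be broken in a fixed order. Then the conclusion of Theorem \ref{global} holds without Assumption \ref{rec}.
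\end{corollary}
\begin{IEEEproof}
See Appendix \ref{ptwo}.
\end{IEEEproof}

Unlike the result of \cite{two}, this needs no condition on $\alpha$. It does not contain that result, which concerns untruncated ages.

\section{Conclusion}
We have derived the local and global asymptotic optimality of Whittle's index policy from a single recursion on the tails of the age distribution. The proof covers singular budgets, and needs no recurrence assumption for two classes. We do not know whether that assumption can be removed for $K\geq3$.

\begin{thebibliography}{11}
\bibitem{kaul} S. Kaul, R. Yates, and M. Gruteser, ``Real-time status: How often should one update?'' in \emph{Proc. IEEE INFOCOM}, 2012.
\bibitem{kadota} I. Kadota, A. Sinha, E. Uysal-Biyikoglu, R. Singh, and E. Modiano, ``Scheduling policies for minimizing age of information in broadcast wireless networks,'' \emph{IEEE/ACM Trans. Netw.}, vol. 26, 2018.
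\bibitem{whittle} P. Whittle, ``Restless bandits: Activity allocation in a changing world,'' \emph{J. Appl. Probab.}, vol. 25A, 1988.
\bibitem{weber} R. R. Weber and G. Weiss, ``On an index policy for restless bandits,'' \emph{J. Appl. Probab.}, vol. 27, 1990.
\bibitem{verloop} I. M. Verloop, ``Asymptotically optimal priority policies for indexable and nonindexable restless bandits,'' \emph{Ann. Appl. Probab.}, vol. 26, 2016.
\bibitem{gast} N. Gast, B. Gaujal, and C. Yan, ``Exponential convergence rate for the asymptotic optimality of Whittle index policy,'' arXiv:2012.09064.
\bibitem{hong} Y. Hong, Q. Xie, Y. Chen, and W. Wang, ``Achieving exponential asymptotic optimality in average-reward restless bandits without global attractor assumption,'' arXiv:2405.17882.
\bibitem{ouyang} W. Ouyang, A. Eryilmaz, and N. B. Shroff, ``Downlink scheduling over Markovian fading channels,'' \emph{IEEE/ACM Trans. Netw.}, vol. 24, 2016.
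\bibitem{source} A. Maatouk, S. Kriouile, M. Assaad, and A. Ephremides, ``On the optimality of the Whittle's index policy for minimizing the age of information,'' arXiv:2001.03096.
\bibitem{two} S. Kriouile, M. Assaad, and A. Maatouk, ``On the global optimality of Whittle's index policy for minimizing the age of information,'' arXiv:2102.02528.
\bibitem{zuk} B. M. Garay and L. O. Chua, ``Isles of Eden and the ZUK theorem in $\mathbb R^d$,'' \emph{Int. J. Bifurcation and Chaos}, vol. 18, 2008.
\end{thebibliography}

\appendices

\section{Proof of Lemma \protect\ref{cutlemma}}\label{pcut}
(a) If $\phi_i\neq\phi_L$, then $i<L$ and $\phi_i<1$, so $\phi_j=0$ for all $j<i$. Nobody younger than $i$ is then ever scheduled, and $z_i^k(t)=z_1^k(t-i+1)=p_ka_k(t-i)$. Substitute this into
\[
\sum\nolimits_i\phi_iz_i^k(t)=\gamma_k\phi_L-\sum\nolimits_i(\phi_L-\phi_i)z_i^k(t).
\]

(b) Let $P$ be the transition matrix of the age under the cut. From any age, a run of $L$ slots without a success has probability at least $q^L$ and ends at age $L$. So $P^L$ contracts the $\ell^1$ distance between distributions by the factor $1-q^L$, and $P^n$ converges to the matrix whose rows all equal the stationary law. If class $k$ follows $\sigma$, then $\bz^k(t)=\bz^k(t-n)P^n$ for every $n$. Letting $n\to\infty$ shows that $\bz^k(t)$ is $\gamma_k$ times this law. In particular $a_k$ is constant. The left side in (a) vanishes, which gives the value of $a_k$. \hfill$\blacksquare$

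\section{Proof of Proposition \protect\ref{rp}}\label{prp}
By Lemma \ref{cutlemma}(b), the cut $\sigma^*$ is feasible for the RP and costs $v(\bz^*)$. Take any feasible policy. Along a subsequence of horizons, the time averages of its expected tails and scheduled masses converge, say to $y_i^k$ and $a_k$. Then $\sum_ka_k\leq\alpha$, and the cost is at least $\sum_{k,i}y_i^k$. Averaging (\ref{dyn}) and (\ref{oldest}) gives
\begin{equation}
y_{i+1}^k\geq y_i^k-p_ka_k,\qquad y_{i+1}^k\geq q_ky_i^k.
\label{twoineq}
\end{equation}

Fix $k$, and put $b=a_k-a_k^*$ and $d_i=y_i^k-y_i^{*,k}$, so that $d_1=0$. Let $l$ be an age such that $\phi_i^k(\sigma^*)$ is $0$ for $i<l$ and $1$ for $i>l$. For the cut $\sigma^*$, the first relation in (\ref{twoineq}) is an equality when $i\leq l$, and the second when $i>l$. By induction,
\[
d_i\geq\begin{cases}-(i-1)\,p_k\,b,& i\leq l,\\ -l\,p_k\,q_k^{\,i-l-1}\,b,& i>l.\end{cases}
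\]
Summing over $i$ and comparing with (\ref{index}), we get $\sum_id_i\geq-W_l^kb$.

If $b<0$, then $a_k^*>0$. We take for $l$ the youngest age with $\phi_l^k(\sigma^*)>0$, and then $W_l^k\geq W^*$. If $b>0$, then $a_k^*<\gamma_k$. We take the oldest age with $\phi_l^k(\sigma^*)<1$, and then $W_l^k\leq W^*$. If $b=0$, any admissible $l$ will do. In all cases $\sum_id_i\geq-W^*b$. Therefore
\[
\sum_{k,i}y_i^k-v(\bz^*)\geq W^*\Big(\alpha-\sum_ka_k\Big)\geq0.\tag*{$\blacksquare$}
\]

\section{Proof of Theorem \protect\ref{rigid}}\label{prigid}
It suffices to show that $a_k(t)=a_k^*$ for all $k$ and $t$. Indeed, $y_1^k(t)=\gamma_k$, and comparing (\ref{fluid}) with (\ref{star}) then gives $y_i^k(t)=y_i^{*,k}$ for all $t$, by induction on $i$.

\emph{1) At most one exception:} By Lemma \ref{cutlemma}(b), $a_k(t)=a_k^*$ for each class that follows $\sigma^*$. Since $\sum_ka_k(t)=\alpha=\sum_ka_k^*$, the same holds for the remaining class. This is the only case needed in the setting of \cite{source} (Remark \ref{setting}).

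\emph{2) Two exceptions, $m$ and $n$:} The same reasoning gives
\begin{equation}
a_m(t)+a_n(t)=a_m^*+a_n^*.
\label{budget}
\end{equation}
Let $\sigma(t)$ be a cut that all classes follow at time $t$, and put $\bar\sigma=\sup_t\sigma(t)$. For $k=m,n$, define
\[
u_k(t)=\sum\nolimits_i\big[\phi_i^k(\bar\sigma)-\phi_i^k(\sigma(t))\big]z_i^k(t),
\]
a sum of nonnegative terms, and let $u=u_m+u_n$. Since $u(t)\leq\bar\sigma-\sigma(t)$, we have $\inf_tu(t)=0$.

By Lemma \ref{cutlemma}(a) for the cut $\bar\sigma$, the sequence $u_k+c^k*a_k$ is constant. Convolutions commute, so (\ref{budget}) shows that
\begin{equation}
c^n*u_m+c^m*u_n=\text{const}-c^m*c^n*(a_m+a_n)
\label{kappa}
\end{equation}
is a constant $\kappa$.

Each of the two kernels $c$ satisfies $c_0=1$ and $1-q\geq c_1\geq\dots\geq c_L=0$. Hence, for any sequence $f\geq0$,
\begin{align*}
&(c*f)(t)-(c*f)(t-1)\\
&\quad=f(t)-\sum_{i=1}^L(c_{i-1}-c_i)f(t-i)\leq f(t)-qf(t-1).
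\end{align*}
Applied to the left side of (\ref{kappa}), this gives $u(t)\geq qu(t-1)$. Consequently,
\[
u(t)\leq\kappa\leq\sum_{i=0}^{L-1}u(t-i)\leq Lq^{-L}u(t).
\]
As $\inf u=0$, we obtain $\kappa=0$ and then $u\equiv0$. So both classes follow $\bar\sigma$ throughout, and $a_k(t)=A_k(\bar\sigma)$ for $k=m,n$ by Lemma \ref{cutlemma}(b). The two differences $A_k(\bar\sigma)-A_k(\sigma^*)$ sum to zero by (\ref{budget}). They cannot have opposite signs, because each $A_k$ is nondecreasing. Hence both vanish. \hfill$\blacksquare$

\section{Proof of Lemma \protect\ref{stable}}\label{pstable}
We first check that Theorem \ref{rigid} applies near $\bz^*$. Consider the pairs of ranks $r_-=\lceil\sigma^*\rceil$ and $r_+=\lfloor\sigma^*\rfloor+1$. They coincide unless $\sigma^*$ is an integer (the singular case of \cite{gast}), and then they are consecutive.

Each such pair $(k,i)$ has positive mass in $\bz^*$. If $i=L$, the mass is at least $\gamma_kq^L$. If $i<L$, then $r(k,L)\leq\lfloor\sigma^*\rfloor$, so $a_k^*>0$, and the mass is at least $p_ka_k^*q^{i-1}$. Thus, at $\bz^*$, the ranks $r<r_-$ carry less than $\alpha$ in total, and the ranks $r\leq r_+$ carry more than $\alpha$. These strict inequalities persist on $\Omega_\eta$ for small $\eta$. On $\Omega_\eta$, every class that contains neither pair therefore follows $\sigma^*$.

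Now consider the decreasing sets
\[
U_n=\{F^n(\bz):\ \bz,F(\bz),\ldots,F^n(\bz)\in\Omega_\eta\}.
\]
We claim that $\sup_{\bz\in U_n}\|\bz-\bz^*\|\to0$. Otherwise, for some $\epsilon>0$, there are arbitrarily long trajectories in $\Omega_\eta$ that end at distance at least $\epsilon$ from $\bz^*$. Index them so that they end at time $0$. By compactness and the continuity of $F$, a diagonal subsequence converges to a trajectory $(\bz(t))_{t\leq0}$ in $\Omega_\eta$ with $\bz(0)\neq\bz^*$. This contradicts Theorem \ref{rigid}.

Since $F$ is continuous and fixes $\bz^*$, we can choose $n$ with $F(U_n)\subseteq\Omega_{\eta/2}$, and then $\delta$ with $F^t(\Omega_\delta)\subseteq\Omega_{\eta/2}$ for $0\leq t\leq n$. By induction, for all $t\geq n$ we have $F^t(\Omega_\delta)\subseteq U_t\subseteq U_n$ and $F^{t+1}(\Omega_\delta)\subseteq\Omega_{\eta/2}$. Both assertions follow. \hfill$\blacksquare$

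\section{Proof of Theorem \protect\ref{local}}\label{plocal}
We show by induction on $t$ that $\bZ^N(t)-F^t(\bx)\to0$ in probability, uniformly over initial states $\bx\in\Omega_\delta$. This is trivial for $t=0$. If it holds for $t$, then $\bZ^N(t)\in\Omega_\eta$ with probability tending to $1$, because $F^t(\bx)\in\Omega_{\eta/2}$.

Given such a state and the set of scheduled users, $\bZ^N(t+1)$ is an average of $N$ independent random unit vectors. By (\ref{dyn}), (\ref{oldest}) and (T), its mean is $F(\bZ^N(t))$. Its mean square distance from that point is at most $1/N$. Chebyshev's inequality and the uniform continuity of $F$ complete the induction.

Since $v$ is linear and $\mathcal Z$ is bounded, Proposition \ref{rp} now gives
\[
\limsup_{N\to\infty}R_T^N\leq\frac1T\sum_{t=0}^{T-1}\sup_{\bx\in\Omega_\delta}\big|v(F^t(\bx))-v(\bz^*)\big|.
\]
The summands tend to $0$ by Lemma \ref{stable}, which proves (\ref{uniform}). In the second assertion, the inner limit is likewise $\frac1T\sum_{t<T}v(F^t(\bx))$, and this tends to $v(\bz^*)=C^{RP}$. \hfill$\blacksquare$

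\section{Proof of Theorem \protect\ref{global}}\label{pglobal}
Fix $T$ and cut time into rounds. In each round, we wait until $\bZ^N$ is in $\Omega_\delta$ and then let $T$ slots pass. We have $|v-C^{RP}|\leq L$. So, for large $N$, the strong Markov property bounds the expected sum of $|v(\bZ^N(t))-C^{RP}|$ over one round by $LM_\delta+TR_T^N$. The first $n$ rounds cover the first $nT$ slots. Dividing by $nT$ and letting $n\to\infty$, we obtain, for every $\bx$,
\[
\big|C_{\bx}^{WI,N}-C^{RP}\big|\leq\frac{LM_\delta}T+R_T^N.
\]
Let $N\to\infty$ and then $T\to\infty$, and apply (\ref{uniform}). \hfill$\blacksquare$

\section{Proof of Corollary \protect\ref{twoclass}}\label{ptwo}
Number the classes in the tie-breaking order. Then (T) holds on all of $\mathcal Z$, and Theorem \ref{rigid} applies to every trajectory $(\bz(t))_{t\leq0}$. Take $\eta=4$ and $\delta=2$, so that $\Omega_\delta=\Omega_{\eta/2}=\mathcal Z$. The compactness argument of Appendix \ref{pstable} shows that $U_n=F^n(\mathcal Z)$ shrinks to $\bz^*$, so the conclusion of Lemma \ref{stable} holds for these values. Appendices \ref{plocal} and \ref{pglobal} then apply with $M_\delta=0$. \hfill$\blacksquare$

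\end{document}
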